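\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\HH{{\mathbb H}}
\def\PP{{\mathcal P}}
\def\phi{\varphi}\def\epsilon{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\newcounter{punct}\newcounter{fact}
\def\punct{\addtocounter{punct}{1}\arabic{punct}. }
\def\fact{\addtocounter{fact}{1}\arabic{fact}.}

\begin{document}

\begin{center}
{\large\bf On the hypergroup of hyperbolic angles\\
and sums of a fractional number of squares}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix two sides of a triangle in the space of positive definite matrices over a field of real dimension $\beta=1,2,4$. The third side then has a natural probability distribution. Conjecturally, its continuation in $\beta$ stays positive for all $\beta>0$. We prove this for $\beta=1-2/m$, $m=3,4,\dots$, and matrices of any size, provided that one side has at most two nonzero angles and these are positive.

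The proof rests on a theorem about Hankel matrices. For $s=1-1/m$ the function $\det(y_{i+j})^{-s}$ is completely monotone in every size. This fails for $1/2<s<2/3$. The exponents $1-1/m$ come from the unitary discrete series of the Virasoro algebra.
\end{abstract}

Neretin \cite{Ner} related the triangle inequality for angles to the problem of describing the hypergroup $K\backslash G/K$. We study this hypergroup when the dimension of the field is not an integer.

\smallskip

{\bf \punct Triangles.}
Consider positive definite $N\times N$ matrices over $\R$, $\C$ or $\HH$, where $N\ge2$. Let $\beta=2k$ be the dimension of the field. The hyperbolic angles between $L$ and $M$ are the logarithms of the roots $a_1,\dots,a_N$ of $\det(L-xM)$. The polynomial spherical functions are
$$\Omega_\lambda(a)=P_\lambda(a)/P_\lambda(1,\dots,1),$$
where $P_\lambda$ are the Jack polynomials with parameter $\alpha=1/k$. Draw from one point two sides $a$, $b$ with independent uniform orientations. The law $\pi_{a,b}$ of the third side is determined by
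\begin{equation}\label{prod}
\Omega_\lambda(a)\,\Omega_\lambda(b)=\int\Omega_\lambda(c)\,\pi_{a,b}(dc)
\qquad\mbox{for all }\lambda .
\end{equation}
This equation makes sense for every $k>0$. The {\it positivity conjecture} says that it is always solved by a probability measure.

\smallskip

{\bf \punct Sums of squares.}
Let $\PP_n$ be the space of real polynomials of degree $\le n$, and let $v(x)=(1,x,\dots,x^n)^t$. To a real symmetric matrix $G$ of size $n+1$ we assign the polynomial $h_G=v^tGv\in\PP_{2n}$.

The {\it Riesz distribution} $\rho^s$ on the cone $G\ge0$ has the Laplace transform $\det Y^{-s}$, see \cite{FK}, Chapter VII. It is entire in $s$, and $\rho^s*\rho^t=\rho^{s+t}$. For ${\rm Re}\,s>n/2$ its density is
$$C\det G^{\,s-(n+2)/2}\Big/\prod_{j=0}^n\Gamma(s-j/2).$$
Here and below $C$ denotes various positive constants. By Gindikin's theorem, $\rho^s$ is positive in all sizes only if $2s$ is a nonnegative integer.

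The map $G\mapsto h_G$ is proper on the cone. Denote by $R^s_n$ the image of $\rho^s$. Its Laplace transform is
$$\det(y_{i+j})_{0\le i,j\le n}^{-s}.$$
Positivity of $R_n^s$ means that this function is completely monotone on the cone of positive definite Hankel matrices. For an integer $d=2s$, the measure $R^s_n$ is the image of a Lebesgue measure under
$$(f_1,\dots,f_d)\mapsto f_1^2+\dots+f_d^2,\qquad f_j\in\PP_n .$$

\smallskip

{\bf \punct The results of the paper.}

\smallskip

{\sc Theorem A.} a) {\it If $s=1-1/m$, where $m=3,4,\dots$, then $R^s_n$ is an absolutely continuous positive measure for every $n$.}

b) {\it If $1/2<s<2/3$, then $R^s_4$ is not positive.}

\smallskip

For $0<s<1/2$ the distribution $R^s_1=\rho^s$ is not positive either. So $4/3$ is the least non-integer number of squares that is admissible in all degrees.

\smallskip

{\sc Theorem B.} {\it Let $\beta=1-2/m$, where $m=3,4,\dots$. Let $N\ge2$, $a\in(0,\infty)^N$, and $b=(b_1,b_2,1,\dots,1)$ with $b_1,b_2\ge1$. Then {\rm(\ref{prod})} holds with a compactly supported probability measure $\pi_{a,b}$.}

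\smallskip

{\sc Remark.} Theorem B is a partial result. We do not prove the positivity conjecture for general $b$ or general $\beta$.

\smallskip

Throughout the paper
$$s=k+1/2,\qquad \gamma=2-s=3/2-k,$$
and $\Delta$ is the Vandermonde determinant.

\smallskip

{\bf \punct Preliminaries.}
Let $f$ range over monic polynomials of degree $q$, and let $\mu\in\PP_{q-1}$. Consider the distribution $df\,d\mu\,R^\nu_{q-1}(dg)$. Put
$$p=f^2-\mu^2-g,\qquad P=f-\mu .$$
Assume that $p$ has distinct real roots $e_1<\dots<e_{2q}$, and let $I_l=[e_{2l-1},e_{2l}]$. On the support of our distribution $g\ge0$. Hence $f$ and $P$ are nonzero and have the same sign wherever $p>0$. Therefore the condition that $f$ has a root in each $I_l$ is open and closed on this part of the support. It is equivalent to the same condition for $P$. We call the set it defines the {\it principal part}. There $f$ is bounded when $p$ is bounded, so the map to $p$ is proper.

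\smallskip

{\sc Lemma \fact} {\it Let $\nu>0$, and let $u_l\in I_l$ be the roots of $P$. The image of the principal part in the variables $(p,u)$ is}
$$\frac{C}{\Gamma(\nu)^q}\,|\Delta(u)|^{2-2\nu}\prod_l|p(u_l)|^{\nu-1}\,du\,dp .$$

{\sc Proof.} Put $Q=f+\mu$, so that $p=PQ-g$. Fix $P$. The vector $(g(u_1),\dots,g(u_q))$ has the Laplace transform
$$\det\Bigl(\sum t_l\,v(u_l)v(u_l)^t\Bigr)^{-\nu}=|\Delta(u)|^{-2\nu}\prod t_l^{-\nu}.$$
Hence the remainder of $g$ modulo $P$ has the density $|\Delta(u)|^{1-2\nu}\prod g(u_l)_+^{\nu-1}/\Gamma(\nu)^q$. Also $g(u_l)=-p(u_l)$. The quotient of $p$ by $P$ is a translate of $Q$, so it has the Lebesgue distribution. Finally, $dP=|\Delta(u)|\,du$.

\smallskip

{\sc Lemma \fact} {\it Let $k>0$. Consider the image of $d\mu\,R^k_{q-1}(dg)$ in the variables $h=\mu^2+g$ and $\mu(0)$. It coincides with the image of
$$C\,R^s_{q-1}(dh)\,(1-\tau^2)^{k-1}d\tau,\qquad |\tau|<1,$$
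under the substitution $\mu(0)=\tau\sqrt{h(0)}$.}

\smallskip

{\sc Proof.} Let $k$ be large. Identify $\mu$ with its column of coefficients, write the matrix of $g$ as $G-\mu\mu^t$, and put $\zeta=G^{-1/2}\mu$. Our measure becomes
$$C\rho^s(dG)\,(1-|\zeta|^2)_+^{k-(q+1)/2}d\zeta .$$
A coordinate of $\zeta$ has the density $C(1-\tau^2)^{k-1}$, and $\mu(0)=\langle\zeta,G^{1/2}v(0)\rangle$. This proves the lemma for large $k$. Averaging a test function over $\tau$ gives a smooth function of $h$. Hence the identity continues analytically to ${\rm Re}\,k>0$.

\smallskip

{\bf \punct The density.}
We call $h$ {\it regular} if it is positive, has degree $2n$, and has simple roots. Denote the roots by $z_1,\dots,z_{2n}$, where ${\rm Im}\,z_l>0$ and $z_{n+l}=\bar z_l$ for $l\le n$. The set of regular polynomials is connected.

\smallskip

{\sc Lemma \fact} {\it On the regular set, $R^s_n$ has a density $W_s$ that is real analytic in $h$ and entire in $s$.}

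\smallskip

{\sc Proof.} The distribution $\rho^s$ is relatively invariant under ${\rm GL}(n+1,\R)$ and holomorphic in $s$. Hence its analytic wave front set in the variables $(s,G)$ consists of covectors $(0,Y)$ with $YG=0$. By \cite{Hor}, \S8.5, it suffices to show that a Hankel matrix $Y$ with this property is zero whenever $h_G$ is regular.

Such a $Y$ is a functional on $\PP_{2n}$ that annihilates $f\PP_n$ for each $f$ in the column space of $G$. These $f$ have no common root, since $h_G$ has no double root. So two of them, $f_1$ and $f_2$, are coprime, with $\deg f_1=n$. Then $f_1\PP_n+f_2\PP_n=\PP_{2n}$, and $Y=0$.

\smallskip

By homogeneity it is enough to consider monic polynomials. We write them as
$$h=\prod_{l=1}^n\bigl((x-x_l)^2+\epsilon_l\bigr).$$

{\sc Proposition \fact} {\it Let $k>0$. For distinct $x_l$ and small $\epsilon_l>0$,
\begin{equation}\label{loc}
W_s=C\prod\epsilon_l^{k-1}\,A(x,\epsilon),\qquad A(x,0)=|\Delta(x)|^{-2\gamma},
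\end{equation}
where $A$ is analytic. Up to a factor meromorphic in $s$, the function $W_s$ is a period of the form
\begin{equation}\label{form}
\omega=\Delta(u)^{2\gamma}\prod_{l=1}^n\prod_{i=1}^{2n}(u_l-z_i)^{-\gamma}\,du .
\end{equation}
It satisfies the equations}
\begin{equation}\label{pde}
\partial_j^2W+\gamma\sum_{i\ne j}\frac{\partial_jW-\partial_iW}{z_j-z_i}=0,
\qquad j=1,\dots,2n .
\end{equation}

{\sc Proof.} First let $k$ be large. Take the Schur complement of the last diagonal entry of $G$. This shows that, on monic polynomials, $\Gamma(s)W_s$ is a constant times the density of
$$h=f^2+v^tG'v\qquad\mbox{under}\qquad df\,\rho^k(dG').$$
Here $f$ is monic of degree $n$ and $G'$ has size $n$. We compare this density with the one obtained by replacing $\rho^k(dG')$ with its reflection $\rho^k(-dG')$.

Let $f_0$ be monic with distinct real roots. Consider the pairs $(f,G')$ near $(f_0,0)$. For $G'\ge0$, only these pairs give polynomials $h$ near $f_0^2$. For $G'\le0$ the same is true on the principal part.

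Let $\xi$ be the critical point of $h$ near $x_l$. Then $h(\xi)/\epsilon_l$ is a positive analytic function. At the point $\xi$ put $B=v^tG'v'$ and $D=v'^tG'v'$. The equation $h'(\xi)=0$ gives $f=-B/f'$. Let $t$ be the solution of $2t+t^2D=1/f'^2$ that is analytic at $D=0$. Then
$$h(\xi)=v^tG'v+B^2/f'^2=(v+tBv')^tG'(v+tBv').$$
Thus $\epsilon_l=\widetilde G_{ll}$, where $\widetilde G=E^tG'E$ and the matrix $E$ is analytic in $(f,G')$. At $G'=0$ it is a Vandermonde matrix with rescaled columns. So $(x,\widetilde G)$ are local coordinates, and
$$df\,\rho^k(\pm dG')=J(x,\widetilde G)\,dx\,\rho^k(\pm d\widetilde G)$$
with the same analytic function $J$ for both signs.

Expand $J$ in a Taylor series in $\widetilde G$ and integrate out the off-diagonal entries. A monomial contributes only if each index $l$ occurs in it an even number $2r_l$ of times. Its contribution is then a constant, independent of the sign, times $\prod|\epsilon_l|^{k-1}\epsilon_l^{r_l}$. The series converges, since $\widetilde G_{ij}^2\le\epsilon_i\epsilon_j$. So each of the two densities is $\prod|\epsilon_l|^{k-1}$ times one and the same analytic function.

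The reflected density is given by Lemma 1 with $q=n$ and $\nu=k-1/2$. It equals
$$C\,\Gamma(k-1/2)^{-n}\int_{I_1\times\dots\times I_n}|\omega| .$$
Substitute $u_l=x_l+\tau_l\sqrt{-\epsilon_l}$. The normalized weight $(1-\tau^2)^{k-3/2}$ has the even moments $(1/2)_r/(k)_r$. We obtain (\ref{loc}), with a constant proportional to $\Gamma(s)^{-1}\Gamma(k)^{-n}$. These moments are holomorphic for ${\rm Re}\,k>0$ and grow at most polynomially in $r$. So by Lemma 3 formula (\ref{loc}) continues to all $k>0$.

Write $\omega=U\,du$. A direct differentiation shows that the operator in (\ref{pde}) sends $U$ to
$$-\gamma\sum_l\frac{\partial}{\partial u_l}\,\frac{U}{u_l-z_j}.$$
This gives (\ref{pde}) for large $k$ and small $\epsilon$. Lemma 3 extends it to all $s$ and all regular $h$.

\smallskip

{\sc Lemma \fact} {\it Let $2\gamma\notin\mathbb Z$, and put $\delta_l=z_l-z_{n+l}$. A solution of {\rm(\ref{pde})} of the form $\prod\delta_l^{1-2\gamma}A(x,\delta)$ with analytic $A$ is determined by $A(x,0)$.}

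\smallskip

{\sc Proof.} Suppose that $A(x,0)=0$ and $A\ne0$. Take a monomial $\delta^r$ of least degree in $A$, and choose $l$ with $r_l>0$. The $l$-th equation consists of $\partial_{\delta_l}^2+2\gamma\delta_l^{-1}\partial_{\delta_l}$ and terms that lower the degree in $\delta$ by at most one. Hence $r_l(r_l+1-2\gamma)=0$, which is impossible.

\smallskip

{\bf \punct Absence of a singular part.}

\smallskip

{\sc Proposition \fact} {\it For $1/2<s<2$ the function $W_s$ is locally integrable on the cone of nonnegative polynomials, and $R^s_n=W_s\,dh$.}

\smallskip

{\sc Proof.} Both objects are ${\rm SL}(2,\R)$-invariant. As measures, both are homogeneous of the positive degree $s(n+1)$, so the origin needs no separate treatment. Hence it suffices to work near monic polynomials. There $dh=C|\Delta(z)\,dz|$.

Pass to the Fulton--MacPherson space of configurations $z$, see \cite{FM}. Its boundary has normal crossings. The components correspond to the subsets $S$ of $j=|S|\ge2$ colliding points. Let $t_S$ be a local equation of such a component. The form $\Delta(z)\,dz$ is a logarithmic form times $\prod t_S^{j(j+1)/2-1}$.

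Now add the points $u_l$. Over the component $S$ lie the components on which $\ell\ge0$ of the points $u_l$ join the cluster. On such a component the form (\ref{form}), as a relative logarithmic form, has the order
\begin{equation}\label{exp}
e(j,\ell)=\ell-\gamma j\ell+\gamma\ell(\ell-1)=\ell-\gamma\ell(j+1-\ell).
\end{equation}
We use the standard local expansion of periods at a normal crossing, see \cite{Del}, \cite{Var}. For $\gamma$ outside a discrete set, each period of $\omega$ is a finite sum of terms
$$\prod_S t_S^{\,e(|S|,\ell_S)}\times(\mbox{a monomial in the }\log t_S)\times(\mbox{a holomorphic function}),$$
which depend meromorphically on $\gamma$.

We claim that
\begin{equation}\label{ineq}
{\rm Re}\,e(j,\ell)+j(j+1)/2-1>0\qquad\mbox{for}\quad 0\le{\rm Re}\,\gamma<3/2 .
\end{equation}
This is clear for $\ell=0$ and for $\ell>j$. For $1\le\ell\le j$ the left side strictly decreases in ${\rm Re}\,\gamma$, so we evaluate it at $\gamma=3/2$. For $j=2$ we get $0$ or $1$. For $j\ge3$, the bound $\ell(j+1-\ell)\le(j+1)^2/4$ shows that we get at least $(j+1)(j-3)/8\ge0$. This proves (\ref{ineq}).

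Introduce polar coordinates on the real locus $z_{n+l}=\bar z_l$. The expansion defines the Hadamard finite part of $W_s\,dh$, and this finite part is meromorphic in $s$. For large generic $s$ it equals $R^s_n$, because $R^s_n$ is then absolutely continuous. So it equals $R^s_n$ for all generic $s$. In the strip (\ref{ineq}) all the terms are absolutely integrable, so the finite part is the ordinary integral. Since $W_s$ is entire in $s$, the Cauchy formula over a small circle covers the exceptional values.

\smallskip

{\bf \punct The discrete series.}
Let $1<\gamma<3/2$. Put
$$c=13-6\gamma-6/\gamma,\qquad
\vartheta_r=\frac{(r^2-1)\gamma}4-\frac{r-1}2,\qquad \vartheta=\vartheta_2 .$$
Let $V_r$ be the irreducible Virasoro module with central charge $c$ and lowest weight $\vartheta_r$. We equip it with the invariant Hermitian form for which the lowest vector has norm 1. Denote by $\mathbf 1$ the vacuum vector of $V_1$. We consider two cases.

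\smallskip

i) $\gamma=1+1/m$ with $m\ge3$, and $1\le r\le m-1$. Then $c=1-6/m(m+1)$, and all the forms are positive definite \cite{GKO}.

ii) $\gamma$ is irrational, and $r\ge1$.

\smallskip

We use the following facts. See \cite{BPZ}, and also \cite{Hua} for case i) and \cite{CJ} for case ii).

\smallskip

-- For $r'=r\pm1$ in the above range there is a unique primary field $\phi_{r'r}(w)$ of weight $\vartheta$ from $V_r$ to $V_{r'}$ with the lowest matrix element $w^{\vartheta_{r'}-\vartheta_r-\vartheta}$. Its adjoint is $\bar w^{-2\vartheta}\phi_{rr'}(1/\bar w)$.

-- Radially ordered products of these fields converge. Their vacuum expectations $Z$ are M\"obius covariant and satisfy
$$\frac1\gamma\,\partial_j^2Z+\sum_{i\ne j}\Bigl(\frac{\partial_i}{z_i-z_j}-\frac{\vartheta}{(z_i-z_j)^2}\Bigr)Z=0 .$$
Equivalently, $\Delta(z)^{-\gamma/2}Z$ satisfies (\ref{pde}).

-- Operator products are associative. A product of two fields $\phi$ continues analytically to the sum of two channels, $V_1$ and $V_3$, with the exponents $-2\vartheta$ and $\gamma/2$. Each channel is determined by its lowest matrix element. The channel $V_1$ is a series of vertex operators of the algebra $V_1$, and these are local with respect to all the fields $\phi$.

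\smallskip

Define
\begin{align*}
\Lambda(r+1,r)&=\frac{\Gamma(2-2\gamma)}{\Gamma(1-\gamma)}\cdot
 \frac{\Gamma(1-r\gamma)}{\Gamma(2-(r+1)\gamma)},\\
\Lambda(r-1,r)&=\frac{\Gamma(2-2\gamma)}{\Gamma(1-\gamma)}\cdot
 \frac{\Gamma(r\gamma-1)}{\Gamma((r-1)\gamma)} .
\end{align*}
We have $\Lambda(0,1)=0$. In case i) we also have $\Lambda(m,m-1)=0$.

\smallskip

{\sc Proposition \fact} {\it Let $w(z)=(z-i)/(z+i)$ and $w_l=w(z_l)$. Assume that $1>|w_1|>\dots>|w_n|>0$. In both cases
\begin{equation}\label{sos}
|\Delta(z)|^{\gamma/2}\,W_s=C\prod_{l=1}^n|w'(z_l)|^{2\vartheta}
\sum_{r}\Bigl(\prod_{l=1}^n\Lambda(r_{l-1},r_l)\Bigr)\langle\Psi_r,\Psi_r\rangle ,
\end{equation}
where
$$\Psi_r=\phi_{r_0r_1}(w_1)\cdots\phi_{r_{n-1}r_n}(w_n)\mathbf 1 .$$
The sum is taken over the paths $r_0,\dots,r_n$ that have steps $\pm1$, stay in the above range, and end at $r_n=1$.}

\smallskip

{\sc Proof.} Consider the following operator on $V_r$:
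$${\cal A}_r(w)=\sum_{r'=r\pm1}\Lambda(r',r)\,\phi_{r'r}(w)^*\phi_{r'r}(w).$$
Put $t=|w|^2$. By the null vector equation, the lowest matrix elements of the two products solve a hypergeometric equation in $t$. They are its normalized solutions with the exponents $(r-1)\gamma/2$ and $1-(r+1)\gamma/2$ at $t=0$. The normalized solution with the exponent $-2\vartheta$ at $t=1$ is
$$t^{(r-1)\gamma/2}(1-t)^{-2\vartheta}\;{}_2F_1\bigl(1-\gamma,\,(r-1)\gamma;\,2-2\gamma;\,1-t\bigr).$$
By the Gauss connection formula, its coefficients at $t=0$ are the numbers $\Lambda(r\pm1,r)$. Hence ${\cal A}_r(w)$ contains only the channel $V_1$, with a normalization that does not depend on $r$. In other words, near the unit circle ${\cal A}_r(w)$ is the action on $V_r$ of a single series of vertex operators
$${\cal A}(w)=(1-|w|^2)^{-2\vartheta}(1+\dots).$$

Let the arguments of the $w_l$ be distinct. In (\ref{sos}), sum over $r_0$ and move $w_1$ radially toward the circle. We obtain ${\cal A}(w_1)$, placed between $\phi(w_2)^*$ and $\phi(w_2)$. By locality we can move it past $\phi(w_2)$. Then the sum over $r_1$ gives ${\cal A}(w_2)$, and so on. Near the torus the whole sum is
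$$\langle{\cal A}(w_1)\cdots{\cal A}(w_n)\mathbf 1,\mathbf 1\rangle
=\prod(1-|w_l|^2)^{-2\vartheta}\cdot B,$$
where $B$ is analytic and equals 1 on the torus.

We have $|w'(z)|/(1-|w|^2)=1/(2\,{\rm Im}\,z)$. So the right side of (\ref{sos}), divided by $|\Delta(z)|^{\gamma/2}$, is a solution of (\ref{pde}) of the kind considered in Lemma 5. Its leading term is the same as in (\ref{loc}). Thus (\ref{sos}) holds on an open set. Both sides are real analytic on the connected domain $1>|w_1|>\dots>|w_n|>0$, so (\ref{sos}) holds on the whole domain.

\smallskip

{\bf \punct Proof of Theorem A.}
Note that $\Gamma(2-2\gamma)/\Gamma(1-\gamma)>0$, since both arguments lie in $(-1,0)$. Hence $\Lambda(r-1,r)>0$ for $r\ge2$.

a) Here $\gamma=1+1/m$. For $r\le m-2$ the numbers $1-r\gamma$ and $2-(r+1)\gamma$ both lie in $(-r,1-r)$, so $\Lambda(r+1,r)>0$. The Hermitian forms are positive definite. Therefore every term of (\ref{sos}) is nonnegative. Thus $W_s\ge0$ on a dense subset of the regular set, and so on all of it. It remains to apply Proposition 6.

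b) Here $4/3<\gamma<3/2$ and $n=4$. Now $\Lambda(3,2)<0$, while $\Lambda(2,1)=1$. Put $w_l=\eta\zeta_l$, multiply the left side of (\ref{sos}) by $\eta^{8\vartheta}$, and let $\eta\to+0$. For irrational $\gamma$ only the two paths with $r_0=1$ survive, because $\vartheta_3,\vartheta_5>0$. The limit is
\begin{equation}\label{lim}
A_1|F_1(\zeta)|^2-A_3|F_3(\zeta)|^2,\qquad A_1,A_3>0,
\end{equation}
where $F_r$ is the four-point function with the middle module $V_r$.

This limit extracts the least exponent $e(4,2)$ in (\ref{exp}) for each of the two conjugate clusters. So it exists, and is holomorphic in $\gamma$, in a complex neighbourhood of our interval. (At the exceptional values we again use the Cauchy formula.) Hence (\ref{lim}) holds for rational $\gamma$ too.

The function (\ref{lim}) is single valued. Up to a common factor, $F_1$ and $F_3$ are independent solutions of a hypergeometric equation in the cross-ratio of the $\zeta_l$. All three exponent differences of this equation equal $\theta=2\gamma-1\in(1,2)$.

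Suppose that $W_s\ge0$. Then $\sqrt{A_3/A_1}\,F_3/F_1$ is a multivalued locally univalent map to the unit disk, and its monodromy acts by isometries of the disk. Pull back the Poincar\'e metric. We obtain a metric of curvature $-1$ on the sphere with three cone points of angle $2\pi\theta$. By the Gauss--Bonnet formula its area is $2\pi(1-3\theta)<0$. This is a contradiction.

\smallskip

{\bf \punct Proof of Theorem B.}
Now $k=1/2-1/m$ and $s=1-1/m$. We omit the index $\lambda$. We write $|a|=a_1\cdots a_N$ and $\Omega(t)=\Omega(t,1,\dots,1)$.

We use the known product formula for a side with one nonzero angle. It is the $Q$-operator of \cite{KMS}. Let $t\ge1$, and let $(\kappa_1,\dots,\kappa_N)$ have the Dirichlet distribution with all parameters equal to $k$. Then $\Omega(a)\Omega(t)$ is the mean of $\Omega(u)$, where $u_1,\dots,u_N$ are the roots of
\begin{equation}\label{one}
\prod_i(x-a_i)\cdot\Bigl(1-(t-1)\sum_i\frac{\kappa_ia_i}{x-a_i}\Bigr).
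\end{equation}
For $a_1<u_1<a_2<\dots<a_N<u_N$ put
$$K(a,u)=|\Delta(u)|\,|\Delta(a)|^{1-2k}\prod_{i,j}|u_i-a_j|^{k-1},$$
and put $K=0$ otherwise. Pass from the residues in (\ref{one}) to the roots. For every test function $\chi$ we get
$$\int\chi\bigl(|u|/|a|\bigr)\,\Omega(u)K(a,u)\,du
=C|a|^k\,\Omega(a)\int_1^\infty\chi(t)\,(t-1)^{Nk-1}\Omega(t)\,dt .$$

Formula (\ref{one}) also shows that $\Omega(t)\Omega(t')$ is the mean of $\Omega(b)$, where $b=(b_1,b_2,1,\dots,1)$,
$$T:=b_1b_2=tt',\qquad \sigma:=b_1+b_2=t+t'+\kappa(t-1)(t'-1),$$
and $\kappa$ has the beta distribution with parameters $k$ and $(N-1)k$.

Make two steps $a\to u\to c$, and put $t=|u|/|a|$, $T=|c|/|a|$. Combining the last two statements, we obtain
\begin{multline}\label{two}
\iint\chi(t,T)\,\Omega(c)\,K(a,u)K(u,c)\,du\,dc\\
=C|a|^{2k}\,\Omega(a)\iiint\chi(t,T)\,(\sigma t-t^2-T)_+^{k-1}\,
(T-\sigma+1)^{(N-1)k-1}\,\Omega(b)\,d\sigma\,dt\,dT .
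\end{multline}
On the right we integrate over $1<b_2<t<b_1$.

Now we transform the left side. Put $p(x)=\prod(x-a_i)(x-c_i)$. If an intermediate $u$ exists, then it ranges over $I_1\times\dots\times I_N$, in the notation of point 4. Moreover,
$$K(a,u)K(u,c)=|\Delta(c)|\,|\Delta(a)|^{1-2k}\cdot
|\Delta(u)|^{2-2k}\prod_l|p(u_l)|^{k-1}.$$
The second factor is the density of Lemma 1 with $q=N$ and $\nu=k$. We have $|u|=|f(0)-\mu(0)|$. By Lemma 2, the joint law of $p$ and $|u|$ under this density is therefore the image of the principal part of
$$C\,df\,R^s_{N-1}(dh)\,(1-\tau^2)^{k-1}d\tau$$
under the map
$$p=f^2-h,\qquad |u|=|f(0)|+\tau\sqrt{h(0)} .$$
By Theorem A, the measure $df\,R^s_{N-1}(dh)$ is positive and absolutely continuous. The same holds for its image under the submersion $(f,h)\mapsto(p,f(0))$.

Put
\begin{equation}\label{b}
b_{1,2}=\bigl(|f(0)|\pm\sqrt{h(0)}\bigr)\big/|a| .
\end{equation}
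Then $b_1b_2=p(0)/|a|^2=T$. For fixed $f$ and $h$, the density of $t$ is proportional to
$$\bigl((b_1-t)(t-b_2)\bigr)_+^{k-1}=(\sigma t-t^2-T)_+^{k-1}.$$
Since $t>1$ always, we have $b_2\ge1$ almost everywhere. Thus, for almost all $a$, the left side of (\ref{two}) equals
$$\iiint\chi(t,T)\,(\sigma t-t^2-T)_+^{k-1}\Bigl(\int\Omega(c)\,\nu_{a,b}(dc)\Bigr)d\sigma\,dt\,dT,$$
where the measures $\nu_{a,b}$ are positive and do not depend on $\lambda$.

Fix $T$. As a function of $t+T/t$, the integral over $\sigma$ is $t^{k-1}$ times a fractional integral of order $k$. Fractional integration is injective. Hence, for almost all $(a,b)$ and all $\lambda$,
$$\int\Omega_\lambda(c)\,\nu_{a,b}(dc)=C|a|^{2k}(T-\sigma+1)^{(N-1)k-1}\,\Omega_\lambda(a)\Omega_\lambda(b).$$
Take $\lambda=0$ and normalize $\nu_{a,b}$. We obtain a probability measure satisfying (\ref{prod}). Its support lies in the cube $\min a_j\le c_i\le T\max a_j$. Weak limits give the measures for the remaining $a$ and $b$. This proves Theorem B.

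\smallskip

{\bf \punct Some examples.}
a) {\it The case $m=3$.} Here $\beta=1/3$ and $\vartheta=1/2$, and $\phi$ is the free fermion. The vacuum expectations are Pfaffians. So the density of a sum of $4/3$ squares, on monic polynomials, is
$$W_{2/3}=C\,|\Delta(z)|^{-2/3}\,
\Bigl|\,{\rm Pf}\Bigl(\frac1{z_i-z_j}\Bigr)_{1\le i,j\le2n}\Bigr|,$$
where the diagonal entries are zero.

b) {\it Sums of matrices.} Replace $a$, $b$, $\lambda$ by $e^{\epsilon a}$, $e^{\epsilon b}$, $\lfloor x/\epsilon\rfloor$, and let $\epsilon\to0$. Then $\Omega_\lambda$ tends to the multivariate Bessel function $J(a,x)$, see \cite{OO}. The rescaled measures stay in a fixed cube. So for $\beta=1-2/m$ and $b=(b_1,b_2,0,\dots,0)$ with $b_1,b_2\ge0$, there is a probability measure $\pi$ such that
$$J(a,x)J(b,x)=\int J(c,x)\,\pi(dc).$$
This is the $\beta$-analogue of the law of the spectrum of $A+B$, where $B\ge0$ has rank two.

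\smallskip

{\bf \punct Some references.}

a) For hypergroups of rank one with continuous parameters, see \cite{FJK}. R\"osler \cite{Ros} treated rectangular matrices with a large continuous size over the three classical fields.

b) The positivity conjecture for arbitrary $\beta$ is discussed in \cite{GM}. Its additive form is a limit of Stanley's conjecture on products of Jack polynomials \cite{Sta}. The closest earlier result known to me is the case of one nonzero angle \cite{KMS}, which we used above.

c) Complete monotonicity of negative powers of polynomials is studied in \cite{SS}, \cite{KMSt}, \cite{Wei}. For Hankel matrices of unbounded size, Gindikin's theorem gives only $s\in\frac12\mathbb Z_{\ge0}$.

d) The variables $u_l$ of Lemma 1 are Sklyanin's separated variables \cite{Skl}. The periods of (\ref{form}) are Dotsenko--Fateev integrals \cite{DF}. The discrete series was found in \cite{FQS}, \cite{GKO}. The numbers $\Lambda$ are the transport coefficients of Wassermann \cite{Was} and Loke \cite{Lok}, see also \cite{Gui}. The method of point 7 is theirs. What is new here is the identification of the resulting positive function with the Riesz kernel of the Hankel determinant, and its application to triangles.

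e) {\sc Question.} Is $R^s_n$ positive for all $n$ at some $s\in(2/3,1)$ outside the series $1-1/m$? For irrational $s$ and large $n$, the coefficients in (\ref{sos}) have both signs, and I do not know the sign of the sum.

\end{document}
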